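\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Secure Groupcast with Combinatorial Keys: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure groupcast, a single broadcast must deliver a message to $N$ of $K$ receivers and hide it from each of the others. For combinatorial keys, where each set of receivers holds its own independent key, Sun determined the capacity when $N=1$, when $N=K-1$, when $(N,K)=(2,4)$, and when the key sizes are symmetric. He also determined the least bandwidth needed at capacity, with restrictions when $N=K-1$.

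We give a short, self-contained proof of these results. For $(N,K)=(2,4)$, one explicit pad replaces a decomposition into six components that runs through twelve cases. The other three settings are instances of a single scheme, and all the converse bounds come from one application of the chain rule. The same arguments give the minimum bandwidth at every rate in all four settings.
\end{abstract}

\allowdisplaybreaks
\section{Introduction}
Shannon's one-time pad \cite{Shannon} hides a message from an observer who knows nothing of the key. Each message symbol costs one key symbol and one transmitted symbol. Secure groupcast, introduced by Sun \cite{Sun}, asks how these costs change when there are several intended receivers and several eavesdroppers, and their keys overlap. There are two quantities to determine.
\begin{itemize}
\item The \emph{capacity} $C$ is the largest message size that one block of keys can support.
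\item The \emph{minimum broadcast bandwidth} $\beta^*(R)$ is the least transmission per block that supports message rate $R$.
\end{itemize}

\subsection*{Combinatorial Key Setting}
Keys are combinatorial when every set $\cU$ of receivers has a key $s_\cU$, and these keys are independent. The main result of \cite{Sun}, stated there as Theorems 3--6, determines $C$ in four settings and, except for some multicast instances, $\beta^*(C)$ as well. Its longest part concerns two qualified receivers and two eavesdroppers. There the instance is split into copies of six small networks, and the number of copies of each is worked out in twelve cases according to the key sizes. We reprove the four theorems in full, and use no result of \cite{Sun}.

\subsection*{Main Results and Techniques}
The proof has three parts.
\begin{itemize}
\item \emph{One converse.} The chain rule divides the bandwidth among the keys that a given eavesdropper lacks, so that the keys of each qualified receiver get at least $R$ in total (Theorem \ref{thm:conv}). Both the rate bound and the bandwidth bound follow.
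\item \emph{One pad for $N=2$, $K=4$.} Receiver $q\in\{1,2\}$ is served with the pad
\[
\big(\,s_{12},\ (s_{123},s_{q3})\oplus(s_{124},s_{q4}),\ s_q\,\big),
\]
where $\oplus$ adds two strings and cuts the sum to the shorter length. This is optimal for all key sizes (Theorem \ref{thm:42}), and it is the main simplification.
\item \emph{One scheme for the rest.} In the unicast, multicast and symmetric settings, a single eavesdropper is the worst one for every group of qualified receivers. Whenever this happens, an MDS scheme meets the converse (Lemma \ref{lem:dom} and Theorem \ref{thm:rest}).
\end{itemize}
Section \ref{sec:gen} extends the results to rates below capacity, and Section \ref{sec:prior} identifies the ideas taken from earlier work. The supplementary results of \cite{Sun}, on arbitrarily correlated keys, on several messages, and on one five-receiver instance, are not treated here.

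\bigskip
{\it Notation: We write $[a:b]=\{a,\dots,b\}$ and $t^+=\max(t,0)$. A string $A$ has length $|A|$ and entries $A(1),A(2),\dots$, and $(A,B)$ is the concatenation of $A$ and $B$. Braces are dropped in subscripts, so $s_{q3}$ means $s_{\{q,3\}}$. A binomial coefficient $\binom{a}{b}$ is zero when $a<b$.}

\section{Problem Statement}
Fix any prime power $p$. Entropies and rates are in $p$-ary units; multiplying by $\log_2p$ converts them to bits. Fix $1\le N<K$. Receivers $q\in[1:N]$ are \emph{qualified}, and Receivers $e\in[N+1:K]$ are \emph{eavesdroppers}. The letters $q$ and $e$ always range over these sets. In one key block Receiver $k$ holds $z_k$, and the transmitter holds all the keys. Capital letters, as in $Z_k$, denote $L$ independent blocks.

The message $W$ is uniform on $\F_p^{L_W}$ and independent of the keys. The transmitter forms a signal $X\in\F_p^{L_X}$, which every receiver sees. A pair $(R,\beta)$ is \emph{achievable} if there is a sequence of schemes with $L\to\infty$, $L_W/L\ge R$ and $L_X/L\le\beta$, in which qualified receivers decode $W$ with vanishing error probability and eavesdroppers learn $o(L)$ about it. Thus, using Fano's inequality,
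\begin{align}
\text{[Correctness]}\quad & H(W\mid X,Z_q)=o(L)\quad\text{for all }q,\label{corr}\\
\text{[Security]}\quad & I(W;X,Z_e)=o(L)\quad\text{for all }e.\label{sec}
\end{align}
The capacity $C$ is the supremum of $R$ over achievable pairs, and $\beta^*(R)$ is the infimum of $\beta$ for given $R$. A scheme is \emph{perfect} if the left sides of (\ref{corr}) and (\ref{sec}) are zero. All our schemes are perfect, so repeating one gives an achievable pair.

\subsection{Combinatorial Keys}
For each nonempty $\cU\subseteq[1:K]$, the key $s_\cU$ is a string of $L_\cU\ge0$ uniform symbols of $\F_p$, so that $H(s_\cU)=L_\cU$. All key symbols are independent, and $z_k=(s_\cU:k\in\cU)$. The keys are \emph{symmetric} if $L_\cU=L^{[u]}$ depends only on $u=|\cU|$.

For nonempty $\cI\subseteq[1:N]$, \emph{layer} $\cI$ consists of the keys $s_\cU$ with $\cU\cap[1:N]=\cI$. Let $h^e_\cI$ be the number of symbols in layer $\cI$ that Receiver $e$ does not hold. Then
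\begin{equation}\label{eq:h}
H(z_q\mid z_e)=\sum_{\cI\ni q}h^e_\cI .
\end{equation}

\section{Main Results}
We state the results here and prove them in Section \ref{sec:proofs}.

\subsection{Converse on Rate and Broadcast Bandwidth}
An \emph{$(R,e)$-cover} is a real vector $x=(x_\cI)$, indexed by the layers, such that
\begin{equation}\label{eq:cover}
0\le x_\cI\le h^e_\cI\quad\text{for all }\cI,\qquad\qquad \sum_{\cI\ni q}x_\cI\ge R\quad\text{for all }q.
\end{equation}
Its \emph{weight} is $\sum_\cI x_\cI$. One may think of $x_\cI$ as the amount transmitted under the keys of layer $\cI$.

\begin{theorem}\label{thm:conv}
{\normalfont[Converse]}
If $(R,\beta)$ is achievable, then for every $e$ there is an $(R,e)$-cover of weight at most $\beta$. In particular, by (\ref{eq:h}), $C\le\min_{q,e}H(z_q\mid z_e)$.
\end{theorem}

\subsection{Secure Groupcast to $N=2$ of $K=4$ Receivers}
The next statement is Theorem 5 of \cite{Sun}.

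\begin{theorem}\label{thm:42}
{\normalfont[$N=2$, $K=4$]}
Let $c=L_{12}+\min(L_{123},L_{124})$. For all key sizes,
\begin{align*}
C&=\min_{q,e}H(z_q\mid z_e)=L_{12}+\min_{q\in\{1,2\}}\Big(L_q+\min(L_{123}+L_{q3},\,L_{124}+L_{q4})\Big),\\
\beta^*(C)&=2C-c .
\end{align*}
Both values are attained by a perfect scheme with $L=1$.
\end{theorem}

For strings $A,B$ over $\F_p$, let $A\oplus B$ be the string of length $\min(|A|,|B|)$ with entries $A(j)+B(j)$. The scheme encrypts $W$ for Receiver $q$ with the pad
\begin{equation}\label{eq:pad}
P_q=\big(\,s_{12},\ (s_{123},s_{q3})\oplus(s_{124},s_{q4}),\ s_q\,\big).
\end{equation}
In the middle part, each eavesdropper knows one summand and is stopped by the other. The keys common to Receivers 1 and 2 are written first, so they occupy the same positions in $P_1$ and $P_2$. This makes it safe to use them twice, and it also saves $c$ transmissions.

\begin{example}
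Take the instance of \cite[Example 3]{Sun}, in which
\[
(L_1,L_2,L_{13},L_{14},L_{23},L_{24},L_{123},L_{124})=(1,2,2,3,1,2,2,1)
\]
and the other keys are empty. The two pads are as follows.
\[
\begin{array}{c|l|l}
j&P_1(j)&P_2(j)\\\hline
1&s_{123}(1)+s_{124}(1)&s_{123}(1)+s_{124}(1)\\
2&s_{123}(2)+s_{14}(1)&s_{123}(2)+s_{24}(1)\\
3&s_{13}(1)+s_{14}(2)&s_{23}(1)+s_{24}(2)\\
4&s_{13}(2)+s_{14}(3)&s_2(1)\\
5&s_1(1)&s_2(2)
\end{array}
\]
Add $W(j)$ to both entries of row $j$, and send the first row only once. Five message symbols then cost nine transmitted symbols. From row 2, Receiver 4 gets two copies of $W(2)+s_{123}(2)$, which reveal nothing.
\end{example}

\subsection{Secure Unicast, Secure Multicast and the Symmetric Setting}
Call an eavesdropper $e$ \emph{dominant} if $h^e_\cI\le h^{e'}_\cI$ for every layer $\cI$ and every eavesdropper $e'$. For such an eavesdropper, covers can be turned into schemes.

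\begin{lemma}\label{lem:dom}
Let $e$ be dominant, let $R\ge0$ be an integer, and let $x$ be an integer $(R,e)$-cover. Then there is a perfect scheme with rate $R$ and bandwidth $\sum_\cI x_\cI$. If $p\ge\sum_\cU L_\cU$, it needs only $L=1$.
\end{lemma}

The lemma and Theorem \ref{thm:conv} together give Theorems 3, 4 and 6 of \cite{Sun}, which we collect in one statement.

\begin{theorem}\label{thm:rest}
{\normalfont[Unicast, Multicast, Symmetric Keys]}
In each of the following settings, $C=\min_{q,e}H(z_q\mid z_e)$.
\begin{enumerate}
\item $N=1$. Here $\beta^*(C)=C$.
\item $N=K-1$. If $H(z_q\mid z_K)$ is the same for all $q$, then $\beta^*(C)=\sum_{\cU\subseteq[1:K-1]}L_\cU$. If $K=4$, and the receivers are numbered so that $C=H(z_1\mid z_4)$ and $L_{12}\le L_{13}$, then
\begin{equation}\label{eq:m4}
\beta^*(C)=L_{123}+\max\big(2L_1+L_{12}+2L_{13},\ 3L_1+2L_{12}+2L_{13}-L_{23}\big).
\end{equation}
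\item Symmetric keys, with any $N$ and $K$. Here
\[
C=\sum_{u=1}^K\binom{K-2}{u-1}L^{[u]},\qquad
\beta^*(C)=\sum_{u=1}^K\left(\binom{K-1}{u}-\binom{K-N-1}{u}\right)L^{[u]} .
\]
\end{enumerate}
All these values are attained by perfect schemes.
\end{theorem}

\begin{remark}
Lemma \ref{lem:dom} does not cover Theorem \ref{thm:42}. If the only keys are $s_{123},s_{14},s_{24}$, then every layer is fully known to one of the two eavesdroppers, and the pad has to mix layers.
\end{remark}

\section{Generalizations}\label{sec:gen}
The constructions also work below capacity. Let $\beta_e(R)$ be the least weight of an $(R,e)$-cover. It is the value of a linear program.

\begin{theorem}\label{thm:all}
{\normalfont[All Rates]}
Suppose that $(N,K)=(2,4)$ or that some eavesdropper is dominant. This includes all the settings of Theorem \ref{thm:rest}. Then $C=\min_{q,e}H(z_q\mid z_e)$, and
\[
\beta^*(R)=\max_e\beta_e(R)\qquad\text{for }0\le R\le C .
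\]
For $(N,K)=(2,4)$ this equals $\max(R,\,2R-c)$.
\end{theorem}

In particular, this gives the multicast bandwidth for every $K$, which Remark 1 of \cite{Sun} lists as open. That special case is essentially contained in work of Chan \cite{Chan} on key agreement; see Section \ref{sec:prior}.

\begin{example}
Let $N=4$ and $K=5$, and let the only keys be $s_{12},s_{13},s_{23},s_4$, of one symbol each. Then $C=1$. A cover needs $x_4=1$, and any two of $x_{12},x_{13},x_{23}$ must sum to at least $1$. Hence $\beta^*(C)=5/2$. The bandwidth bound of \cite[Theorem 2]{Sun} gives only $2$ here.
\end{example}

\section{Related Work}\label{sec:prior}
\subsubsection*{Secure Groupcast}
The model and the statements of Theorems \ref{thm:42} and \ref{thm:rest} are Sun's \cite{Sun}, as are two of the ideas we use. One is alignment: a key symbol may be reused if an eavesdropper always finds it attached to the same message symbol (see also \cite{LiSun}). A single position of (\ref{eq:pad}) is a one-symbol scheme of the kind from which Sun builds his solution. What we add is the ordering in (\ref{eq:pad}), which selects these schemes without any comparison of key sizes. The other idea is to group keys by their qualified holders and to code both the keys and the message generically. Sun does this for symmetric keys, separately for each value of $|\cU|$. Lemma \ref{lem:dom} applies it to whole layers.

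Later papers study keys chosen by the designer \cite{SunCompound} and linearly coded keys \cite{SunExtra}. We know of no proof of Theorem \ref{thm:42} other than the original one.

\subsubsection*{Secret Key Agreement}
In multiterminal key agreement \cite{CN}, combinatorial keys are known as hypergraphical sources. Courtade and Halford \cite{CH} studied the communication cost of linear protocols for them. Chan \cite{Chan} expressed the tradeoff between key rate and discussion rate, against one wiretapper, as a linear program. If the transmitter is viewed as a helper who holds every key, his program for the discussion rate reduces to $\beta_e(R)-R$. We therefore do not claim the single-eavesdropper program as new. Our direct proof of Theorem \ref{thm:conv} uses the ordered chain rule familiar from Shearer-type inequalities \cite{MT} and from the lamination bounds of \cite{CMKZ}. Extracting a secret from a partly exposed string by a linear code is also classical \cite{BBR}.

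\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:conv}: Converse}
Fix $e$ and a scheme in the achieving sequence. Let $T_\cI$ consist of the symbols of layer $\cI$, over all $L$ blocks, that Receiver $e$ does not hold. Then $H(T_\cI)=Lh^e_\cI$, and $W$, $Z_e$ and the $T_\cI$ are mutually independent. Order the layers in any way, and let $T_{<\cI}$ collect the variables that precede $T_\cI$. Put $Y=(X,W,Z_e)$ and define $x_\cI$ by
\[
Lx_\cI=I(T_\cI;Y\mid T_{<\cI})=H(T_\cI)-H(T_\cI\mid Y,T_{<\cI}).
\]
Clearly $0\le x_\cI\le h^e_\cI$. With $T$ the tuple of all $T_\cI$, the chain rule gives
\[
L\sum_\cI x_\cI=I(T;Y)=I(T;X\mid W,Z_e)\le L_X\le L\beta .
\]
Now fix $q$ and let $T^q=(T_\cI:\cI\ni q)$. Note that $(T^q,Z_e)$ determines $Z_q$. Removing from $T_{<\cI}$ the layers that do not contain $q$ can only increase $H(T_\cI\mid Y,T_{<\cI})$. Hence
\begin{align*}
L\sum_{\cI\ni q}x_\cI&\ge H(T^q)-H(T^q\mid Y)=I(T^q;X,W,Z_e)\\
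&\ge I(T^q;W\mid X,Z_e)\\
&\ge H(W\mid X,Z_e)-H(W\mid X,Z_q)\ \ge\ LR-o(L),
\end{align*}
where the last step uses (\ref{corr}) and (\ref{sec}). The vectors $x$ lie in a fixed compact box. Any limit point as $L\to\infty$ is an $(R,e)$-cover of weight at most $\beta$.\hfill\QED

\subsection{Proof of Theorem \ref{thm:42}: The $N=2$, $K=4$ Case}\label{sec:42}
Put $n=\min_{q,e}H(z_q\mid z_e)$. Since $h^3_{12}=L_{12}+L_{124}$ and $h^4_{12}=L_{12}+L_{123}$, we have $c=\min_eh^e_{12}\le n$.

\medskip\noindent\emph{Converse.} Every $(R,e)$-cover satisfies
\begin{equation}\label{eq:two}
x_1+x_2+x_{12}=(x_1+x_{12})+(x_2+x_{12})-x_{12}\ge 2R-h^e_{12}.
\end{equation}
So Theorem \ref{thm:conv} gives $C\le n$ and $\beta^*(n)\ge2n-c$.

\medskip\noindent\emph{Scheme.} Take $L=1$ and $L_W=n$. The pad (\ref{eq:pad}) has length
\[
|P_q|=L_{12}+\min(L_{123}+L_{q3},\,L_{124}+L_{q4})+L_q=\min_eH(z_q\mid z_e)\ge n .
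\]
Thus $X_q=W\oplus P_q$ has length $n$. Receiver $q$ knows $P_q$ and recovers $W$ from $X_q$. Both pads begin with the string $(s_{12},\,s_{123}\oplus s_{124})$, of length $c$, so $X_1$ and $X_2$ agree in their first $c$ entries. Let $X$ consist of $X_1$ and the last $n-c$ entries of $X_2$. Then $L_X=2n-c$.

\medskip\noindent\emph{Security.} Receiver 3 knows $(s_{123},s_{q3})$ and can subtract its contribution from $X_q$. This leaves the entries
\[
W(j)+\sigma_q(j),\qquad q\in\{1,2\},\ j\in[1:n],
\]
where each $\sigma_q(j)$ is a single symbol of $s_{12}$, $s_{124}$, $s_{q4}$ or $s_q$. Receiver 3 holds none of these keys. For fixed $q$, different positions use different key symbols. A symbol used for both values of $q$ belongs to $s_{12}$ or $s_{124}$, and each of these keys starts at the same position in $P_1$ as in $P_2$. Such a symbol is therefore added to the same $W(j)$ both times, and its two entries are identical.

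Keep one entry from each such pair, together with all the other entries, and call the resulting list $D$. Every entry of $D$ has a key symbol of its own, so $D$ is uniform given $(W,z_3)$. As $X$ is a function of $(D,z_3)$,
\[
I(W;X,z_3)\le I(W;D,z_3)=0 .
\]
Exchanging the labels 3 and 4 leaves (\ref{eq:pad}) unchanged, so $I(W;X,z_4)=0$ as well.\hfill\QED

\subsection{Proof of Lemma \ref{lem:dom}: A Dominant Eavesdropper}
Suppose first that $p\ge\sum_\cU L_\cU$, and take $L=1$ and $L_W=R$. For $a\le b\le p$, an $a\times b$ Vandermonde matrix with distinct nodes in $\F_p$ has the property that any $a$ columns are independent. Let $t_\cI$ be the column of all key symbols in layer $\cI$, and let ${\bf G}_\cI$ be such a matrix of size $x_\cI\times|t_\cI|$. Let ${\bf V}$ be the transpose of such a matrix of size $R\times\sum_\cI x_\cI$, and cut ${\bf V}$ into blocks ${\bf V}_\cI$ of $x_\cI$ rows. For every layer, send
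\[
X_\cI={\bf V}_\cI W+{\bf G}_\cI t_\cI .
\]
Receiver $q$ knows $t_\cI$ whenever $q\in\cI$. It thus obtains at least $R$ entries of ${\bf V}W$, and these determine $W$.

Any eavesdropper $e'$ lacks $h^{e'}_\cI\ge h^e_\cI\ge x_\cI$ entries of $t_\cI$, and the corresponding columns of ${\bf G}_\cI$ have rank $x_\cI$. Different layers use disjoint keys. Hence $X$ is uniform given $(W,z_{e'})$, and $I(W;X,z_{e'})=0$.

For smaller $p$, choose $L$ with $p^L\ge\sum_\cU L_\cU$. Regard the $L$ copies of each key symbol as one element of $\F_{p^L}$, and run the same scheme over that field.\hfill\QED

\subsection{Proof of Theorem \ref{thm:rest}: Unicast, Multicast and Symmetric Keys}
Each setting has a dominant eavesdropper $e$. If $N=1$, there is only one layer. If $N=K-1$, there is only one eavesdropper. If the keys are symmetric, exchanging two eavesdroppers preserves layers and key sizes, so every eavesdropper is dominant.

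By (\ref{eq:h}), $h^e$ is itself an integer $(R,e)$-cover for $R=\min_qH(z_q\mid z_e)$. Lemma \ref{lem:dom} and Theorem \ref{thm:conv} give $C=\min_qH(z_q\mid z_e)$, which by dominance is also the minimum over all eavesdroppers. By the same two results, it remains to find a $(C,e)$-cover of least weight and to see that it is integral. From (\ref{eq:h}) and (\ref{eq:cover}),
\begin{equation}\label{eq:forced}
\text{if }H(z_q\mid z_e)=C,\text{ then every $(C,e)$-cover has }x_\cI=h^e_\cI\text{ for all }\cI\ni q .
\end{equation}

The hypothesis of (\ref{eq:forced}) holds for every $q$ when $N=1$, in the first multicast case, and for symmetric keys. Then $h^e$ is the only cover. So $\beta^*(C)$ is the total size of the keys held by some qualified receiver and not by $e$. This is the stated value in the first two cases. For symmetric keys, count the sets $\cU$ of size $u$ that avoid $e$. Exactly $\binom{K-2}{u-1}$ of them contain a given $q$, and exactly $\binom{K-1}{u}-\binom{K-N-1}{u}$ of them meet $[1:N]$. This gives both formulas.

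Finally let $(N,K)=(3,4)$, so that $h^4_\cI=L_\cI$. By (\ref{eq:forced}) with $q=1$, the entries $x_1,x_{12},x_{13},x_{123}$ are fixed, and their sum is $C$. Put $a=L_1+L_{13}$ and $b=L_1+L_{12}$, so $a\ge b$. The constraints for Receivers 2 and 3 become
\[
x_2+x_{23}\ge a,\qquad x_3+x_{23}\ge b .
\]
They imply $x_2+x_3+x_{23}\ge\max(a,\,a+b-L_{23})$. Equality holds for the integer solution
\[
x_{23}=\min(a,L_{23}),\qquad x_2=(a-L_{23})^+,\qquad x_3=(b-L_{23})^+ .
\]
Here $x_2\le L_2$ and $x_3\le L_3$, because $h^4$ satisfies the two constraints. Thus $\beta^*(C)=C+\max(a,\,a+b-L_{23})$, which is (\ref{eq:m4}).\hfill\QED

\subsection{Proof of Theorem \ref{thm:all}: All Rates}
The capacity was found above, where for Theorem \ref{thm:rest} only dominance was used. Theorem \ref{thm:conv} gives $\beta^*(R)\ge\max_e\beta_e(R)$. For the reverse inequality, treat $m$ key blocks as one, which multiplies every $L_\cU$ by $m$. Use a message of $n=\lceil mR\rceil\le mC$ symbols.

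Suppose $e$ is dominant, and let $x$ be an $(R,e)$-cover of least weight. The integers $\lceil mx_\cI\rceil$ form an $(n,e)$-cover of the enlarged instance. Lemma \ref{lem:dom} then gives bandwidth at most $\beta_e(R)+2^N/m$ per original block. Let $m\to\infty$.

Suppose $(N,K)=(2,4)$. Correctness and security in Section \ref{sec:42} needed only $n\le|P_q|$. The scheme now sends $2n-\min(n,mc)$ symbols, so $m\to\infty$ gives $\beta^*(R)\le\max(R,\,2R-c)$. This is at most $\max_e\beta_e(R)$, by (\ref{eq:two}) and because every cover has weight at least $R$.\hfill\QED

\section{Conclusion}
In all four settings, the capacity and the bandwidth are given by a covering problem for one eavesdropper at a time. A dominant eavesdropper lets the layers be coded separately. With two qualified receivers and two eavesdroppers, it is enough to write the common keys first and add two strings. Some restriction on the instance is needed: Sun's example with $N=2$ and $K=5$ has capacity $5/3$, although $\min_{q,e}H(z_q\mid z_e)=2$ \cite[Theorem 7]{Sun}. We do not know a description of all the instances for which Theorem \ref{thm:conv} is tight.

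\end{document}
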